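\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Branching Brownian Motion:\\ A Short Proof of Growth Along Unscaled Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
Harris and Roberts found an extinction criterion, and the almost sure growth rates on survival, for the particles of a branching Brownian motion that stay in a tube of fixed radius about a given path. We give a short, self-contained proof of their theorem under the same hypotheses. It consists of It\^o's formula, applied to three explicit functions, and L\'evy's zero--one law. No spine, change of measure or second moment is needed.

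\section{Introduction}

Results on the growth of a branching Brownian motion (BBM) along a path, such as those of Git \cite{git}, usually involve rescaling time and space. Harris and Roberts \cite{HR08} instead counted the particles that stay within a fixed distance $L$ of an unscaled path $f$. Their theorem says that the logarithm of this count, on survival and up to an error $o(t)$, is
\[A(t)=\Big(r-\frac{\pi^2}{8L^2}\Big)t-\frac12\int_0^t f'(s)^2\,ds,\]
where $r$ is the branching rate, provided that $\liminf A(t)/t>0$ and $f''$ is small on average.

The proof in \cite{HR08} has two stages. First a spine change of measure gives growth on the event that an additive martingale has a positive limit. Then that event is identified with survival. The second stage is the harder, because a particle is unlikely to found a growing family if it is near the edge of the tube, or if $f$ is about to become steep. Harris and Roberts show that favourable times have positive density, prove an exponential bound on the time a Brownian motion spends near the edge, transfer it to all particles by the Girsanov and many-to-one theorems, and finally count births along a surviving line of descent. Their later article \cite{HR12}, which allows the radius to vary, also has these two stages. For linear $f$, see also Harris, Hesse and Kyprianou \cite{HHK}. We know of no other proof for general $f$.

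Our main observation is that there is no need to keep particles away from the edge. A particle near the edge is unlikely to found a growing family, but it is about equally unlikely to found a surviving one. We make this precise with a single weighted count $H(s)$ of the particles at time $s$. For some constants $c,C>0$, and along some deterministic sequence of times $s\to\infty$,
\begin{equation}\label{plan}
\Pb(\text{no growth}\mid\Fg_s)\le e^{-cH(s)}
\qquad\text{and}\qquad
\Pb(\text{survival}\mid\Fg_s)\le CH(s).
\end{equation}
By L\'evy's zero--one law, if there is no growth then the first inequality forces $H(s)\to0$, and the second then forces extinction. The sequence of times may be arbitrarily sparse. Each inequality comes from one explicit supermartingale, and the first also replaces the spine construction.

Several ingredients are borrowed. The cosine weight, the widening of the tube for the upper bound, and the selection of good times by a future minimum all come from \cite{HR08}. The functions in Section \ref{test_sec} correspond to the sub- and supersolutions used by Allwright \cite[Theorem 2.1]{allwright} for reaction--diffusion equations on moving intervals. Products over particles go back to McKean \cite{mckean}, and Maillard and Tough \cite[Theorem 2.3]{MT} use a product supermartingale, much as we do, to obtain growth with positive probability for time-homogeneous processes. The use of L\'evy's law is standard in branching processes. For countably many types, the principle that two kinds of survival agree when their probabilities are uniformly comparable is proved by Bertacchi, Braunsteins, Hautphenne and Zucca \cite[Theorem 2]{BBHZ}. Our contribution is the matching pair of bounds \eqref{plan}.

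None of these results is assumed below. We use only textbook facts \cite{RY}: It\^o's formula, the full support of Wiener measure, the almost sure boundedness and convergence of non-negative c\`adl\`ag supermartingales, and L\'evy's law that $\Pb(E\mid\Fg_{s_n})\to\ind_E$ almost surely when $E\in\Fg_\infty$ and $s_n\uparrow\infty$.

\section{Main result}

\subsection{Initial definitions}

The BBM starts from a single particle at $0$. Particles move as independent standard Brownian motions, and each splits in two at rate $r>0$. Write $N(t)$ for the population at time $t$ and $(\Fg_t)$ for the natural filtration. For $u\in N(t)$ and $s\le t$, let $X_u(s)$ be the position of $u$, or of its ancestor, at time $s$.

Throughout, $L>0$ is fixed and $f:[0,\infty)\to\Rb$ satisfies the \emph{usual conditions} of \cite{HR08}:
\[f(0)=0,\qquad f\in C^2,\qquad \int_0^t|f''(s)|\,ds=o(t)\ \text{ as }t\to\infty.\]
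Put $Y_u(t)=X_u(t)-f(t)$. The population in the tube and its extinction time are
\[\hat N(t)=\{u\in N(t):|Y_u(s)|<L\ \ \forall s\le t\},\qquad
\Upsilon=\inf\{t\ge0:\hat N(t)=\emptyset\},\]
and \emph{survival} is the event $\{\Upsilon=\infty\}$. With $A$ as in the introduction, let
\[\tilde S=\liminf_{t\to\infty}\frac{A(t)}t
=r-\frac{\pi^2}{8L^2}-\limsup_{t\to\infty}\frac1{2t}\int_0^tf'(s)^2\,ds.\]

\subsection{The main result}

\begin{thm}[Harris and Roberts \cite{HR08}]\label{mainthm}
If $\tilde S\in[-\infty,0)$, then $\Upsilon<\infty$ almost surely. If $\tilde S>0$, then $\Pb(\Upsilon=\infty)>0$, and almost surely on survival
\begin{align*}
\limsup_{t\to\infty}\frac1t\log|\hat N(t)|&=r-\frac{\pi^2}{8L^2}-\liminf_{t\to\infty}\frac1{2t}\int_0^tf'(s)^2\,ds,\\
\liminf_{t\to\infty}\frac1t\log|\hat N(t)|&=r-\frac{\pi^2}{8L^2}-\limsup_{t\to\infty}\frac1{2t}\int_0^tf'(s)^2\,ds.
\end{align*}
\end{thm}

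\noindent
The proof occupies Sections \ref{setup_sec} to \ref{ext_sec}.

\section{An example}

The following path shows why the times in \eqref{plan} have to be chosen.

\begin{ex}
Let $\psi$ be a smooth probability density supported in $(0,1)$, and let $f(0)=0$ and $f'(t)=\sum_{n\ge1}n\,\psi(t-2^n)$. The integrals of $|f''|$ and $(f')^2$ over $[0,t]$ are $O(\log^3t)$. So if $r>\pi^2/8L^2$, the growth rate on survival is $r-\pi^2/8L^2$. Yet the tube moves a distance $n$ during $[2^n,2^n+1]$, and the chance that a given particle at time $2^n$ has surviving descendants tends to $0$, uniformly in its position.
\end{ex}

\section{The supermartingale setup}\label{setup_sec}

\subsection{Sums and products over particles}

Each $Y_u$ is a Brownian motion with drift $-f'(t)$, so we work with the operator
\[\Lg v=\partial_tv+\tfrac12\partial_y^2v-f'(t)\,\partial_yv+rv.\]
For a function $v(t,y)$ we abbreviate $v(t,Y_u(t))$ to $v_u(t)$.

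\begin{lem}\label{ito}
Let $s\ge0$ and let $v:[s,\infty)\times[-L,L]\to[0,\infty)$ be of class $C^{1,2}$.
\begin{enumerate}
\item[(i)] The process
\[\sum_{u\in\hat N(t)}v_u(t)-\int_s^t\sum_{u\in\hat N(z)}(\Lg v)_u(z)\,dz,\qquad t\ge s,\]
is a supermartingale.
\item[(ii)] If $v\le1$, $v(t,\pm L)=0$ and $\Lg v\ge rv^2$, then $\prod_{u\in\hat N(t)}(1-v_u(t))$, $t\ge s$, is a supermartingale. (An empty product equals $1$.)
\end{enumerate}
\end{lem}

\begin{proof}
Between fissions and exits from the tube, It\^o's formula gives
\[dv_u=\big((\Lg v)_u-rv_u\big)\,dt+(\partial_yv)_u\,dX_u.\]

In the sum, a fission of $u$ occurs at rate $r$ and adds $v_u$, while an exit removes a non-negative term. So the process in (i) is a local martingale minus a non-decreasing process.

In the product, a fission of $u$ turns $1-v_u$ into $(1-v_u)^2$, a change of $-v_u(1-v_u)$, while an exit removes a factor equal to $1$. Distinct particles have no cross-variation. So the product is a local martingale plus the time integral of
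\[\sum_{u\in\hat N(t)}\big(rv_u^2-(\Lg v)_u\big)\prod_{u'\in\hat N(t)\setminus\{u\}}(1-v_{u'})\ \le\ 0.\]

On any interval $[s,T]$, both local martingales are bounded by a constant times the number of particles born by time $T$. This number has finite mean, so they are true martingales.
\end{proof}

\subsection{Test functions}\label{test_sec}

For $\ell\ge L$ and $|y|\le L$ define
\[A_\ell(t)=\Big(r-\frac{\pi^2}{8\ell^2}\Big)t-\frac12\int_0^tf'(s)^2\,ds,\qquad
h_\ell(t,y)=e^{f'(t)y-A_\ell(t)}\cos\frac{\pi y}{2\ell}\ \ge\ 0,\]
so that $A_L=A$. Differentiation gives
\[\partial_th_\ell=(f''y-A_\ell')h_\ell,\qquad
\tfrac12\partial_y^2h_\ell-f'\partial_yh_\ell=-\Big(\frac{\pi^2}{8\ell^2}+\frac{(f')^2}2\Big)h_\ell,\]
and hence $\Lg h_\ell=f''(t)\,y\,h_\ell$. Now set
\[D(t)=L|f'(0)|+L\int_0^t|f''(s)|\,ds=o(t).\]
For $|y|\le L$ we have $|f'(t)y|\le D(t)$ and $|f''(t)y|\le D'(t)$. The latter shows that
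\begin{equation}\label{subsuper}
\Lg(e^{-D}h_\ell)\ \le\ 0\ \le\ \Lg(e^{D}h_\ell).
\end{equation}

\section{Almost sure growth along paths}

\subsection{The upper bound}

\begin{prop}\label{upper}
Almost surely, with the convention $\log0=-\infty$,
\[\limsup_{t\to\infty}\frac1t\big(\log|\hat N(t)|-A(t)\big)\le0.\]
\end{prop}

\begin{proof}
Take $\ell>L$ and $v=e^{-D}h_\ell$. By \eqref{subsuper} and Lemma \ref{ito}(i), $\sum_{u\in\hat N(t)}v_u(t)$ is a non-negative supermartingale, so it is almost surely bounded in $t$. Each of its terms is at least $e^{-A_\ell(t)-2D(t)}\cos(\pi L/2\ell)$. Thus $\log|\hat N(t)|\le A_\ell(t)+o(t)$, and the limsup is at most $\pi^2/8L^2-\pi^2/8\ell^2$. Let $\ell\downarrow L$ along a sequence.
\end{proof}

\subsection{Good times and the lower bound}

Until the proof of Theorem \ref{mainthm} we assume that $\tilde S>0$, and we fix $\eps\in(0,\tilde S)$.

\begin{defn}
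Let $B=A-2D$. A deterministic time $s\ge0$ is \emph{good} if
\[B(t)-B(s)\ge\eps(t-s)\qquad\text{for all }t\ge s.\]
\end{defn}

\begin{lem}\label{good}
There are arbitrarily large good times. If $s$ is good, then on $[s,s+1]$ we have $|f'|\le K:=\sqrt{2r}+r/(2L)$.
\end{lem}

\begin{proof}
The continuous function $B(t)-\eps t$ tends to infinity, so for each $n$ it attains a minimum on $[n,\infty)$. Any minimiser is good. If $s$ is good, then
\[0\le B(s+1)-B(s)\le r-\frac12\int_s^{s+1}f'(t)^2\,dt-2L\int_s^{s+1}|f''(t)|\,dt.\]
So $|f'|\le\sqrt{2r}$ somewhere in $[s,s+1]$, and $f'$ varies by at most $r/(2L)$ over this interval.
\end{proof}

The growth event and the weighted count in \eqref{plan} are
\[G=\Big\{\liminf_{t\to\infty}e^{-B(t)}|\hat N(t)|>0\Big\},\qquad
H(s)=\sum_{u\in\hat N(s)}\cos\frac{\pi Y_u(s)}{2L}.\]

\begin{prop}\label{lower}
There is a constant $c>0$ such that $\Pb(G^c\mid\Fg_s)\le e^{-cH(s)}$ for every good time $s$.
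\end{prop}

\begin{proof}
For $t\ge s$ and $|y|\le L$ let
\[g(t,y)=e^{A(s)-D(s)-LK}\,e^{D(t)}h_L(t,y).\]
Then $g(t,\pm L)=0$, and $\Lg g\ge0$ by \eqref{subsuper}. Since $|f'(s)|\le K$, we have $|f'(t)y|\le LK+D(t)-D(s)$. Therefore
\begin{equation}\label{gbounds}
g(t,y)\le e^{B(s)-B(t)}\le e^{-\eps(t-s)}
\qquad\text{and}\qquad
g(s,y)\ge e^{-2LK}\cos\frac{\pi y}{2L}.
\end{equation}
Put $v(t,y)=a(t)g(t,y)$, where $a(t)=\exp\big(-\frac r\eps e^{-\eps(t-s)}\big)$. Then $0\le v\le g\le1$ and
\[\Lg v\ \ge\ \frac{a'}{a}\,v\ =\ re^{-\eps(t-s)}v\ \ge\ rv^2.\]
By Lemma \ref{ito}(ii), $M(t)=\prod_{u\in\hat N(t)}(1-v_u(t))$ is a supermartingale with values in $[0,1]$, so it has an almost sure limit $M(\infty)$. By \eqref{gbounds},
\[1-M(t)\le\sum_{u\in\hat N(t)}v_u(t)\le e^{B(s)-B(t)}|\hat N(t)|.\]
On $G^c$ the right-hand side has liminf zero, and so $M(\infty)=1$ there. Hence
\[\Pb(G^c\mid\Fg_s)\le\Eb[M(\infty)\mid\Fg_s]\le M(s)\le\exp\Big(-\sum_{u\in\hat N(s)}v_u(s)\Big)\le e^{-cH(s)},\]
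with $c=e^{-r/\eps-2LK}$, by \eqref{gbounds} again.
\end{proof}

\section{Showing that failure to grow agrees with extinction}\label{ext_sec}

It remains to bound the chance of survival by the same quantity $H(s)$. For this it is enough to look one unit of time ahead.

\begin{prop}\label{surv}
There is a constant $C\in(0,\infty)$ such that $\Pb(\Upsilon=\infty\mid\Fg_s)\le CH(s)$ for every good time $s$.
\end{prop}

\begin{proof}
Let $\kappa=2K+2$ and
\[v(t,y)=e^{r(s+1-t)}(\cosh\kappa L-\cosh\kappa y)\ \ge\ 0.\]
For $t\in[s,s+1]$ we have $|f'(t)|\le K$, and so
\[\Lg v\le e^{r(s+1-t)}\big(-\tfrac12\kappa^2+K\kappa\big)\cosh\kappa y\le-1.\]
On survival, $|\hat N(t)|\ge1$ for all $t$. Lemma \ref{ito}(i) therefore gives
\[\Pb(\Upsilon=\infty\mid\Fg_s)\le\Eb\Big[\int_s^{s+1}|\hat N(t)|\,dt\ \Big|\ \Fg_s\Big]\le\sum_{u\in\hat N(s)}v_u(s).\]
Finally, let $C=e^r\kappa L\sinh\kappa L$. The mean value theorem and the concavity of the cosine on $[0,\pi/2]$ give $v(s,y)\le C(1-|y|/L)\le C\cos(\pi y/2L)$.
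\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
On survival $\log|\hat N(t)|\ge0$ for all $t$. So if survival has positive probability, Proposition \ref{upper} forces $\tilde S=\liminf A(t)/t\ge0$. This proves the first assertion.

Now let $\tilde S>0$ and let $s$ be good. With positive probability the initial particle neither splits nor leaves the tube by time $s$, and then $H(s)>0$. By Proposition \ref{lower},
\[\Pb(\Upsilon=\infty)\ge\Pb(G)\ge1-\Eb[e^{-cH(s)}]>0.\]
Propositions \ref{lower} and \ref{surv} together give
\[\Pb(G^c\mid\Fg_s)\le\exp\Big(-\frac cC\,\Pb(\Upsilon=\infty\mid\Fg_s)\Big).\]
Let $s\uparrow\infty$ along a sequence of good times, which exists by Lemma \ref{good}. L\'evy's zero--one law yields
\[\ind_{G^c}\le\exp\Big(-\frac cC\,\ind_{\{\Upsilon=\infty\}}\Big)\qquad\text{almost surely.}\]
On survival the right-hand side is less than $1$, so $G$ occurs and $\log|\hat N(t)|\ge B(t)-O(1)=A(t)-o(t)$. Together with Proposition \ref{upper}, this shows that almost surely on survival
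\[\frac1t\log|\hat N(t)|-\frac{A(t)}t\longrightarrow0.\]
Taking the limsup and the liminf gives the two formulae.
\end{proof}

\section{Extending the class of offspring distributions}

Harris and Roberts \cite{HR08} remark that spine methods extend to general offspring laws under the usual logarithmic moment condition. The short proof loses nothing in this respect. Suppose that at each fission a particle is replaced by an independent number of children, distributed as $\nu$, where $m=\Eb[\nu]>1$ and $\Eb[\nu\log^+\nu]<\infty$.

\begin{cor}
Theorem \ref{mainthm} holds for this process with $r$ replaced by $r(m-1)$.
\end{cor}

\begin{proof}
Make that replacement in $\Lg$, in $A_\ell$, in Lemma \ref{good} and in the proof of Proposition \ref{surv}. Only the product needs further attention. For $x\in[0,1]$ we have
\[\Eb[(1-x)^\nu]=1-mx+x\varphi(x),\qquad\text{where}\quad
\varphi(x)=\Eb\sum_{j=0}^{\nu-1}\big(1-(1-x)^j\big).\]
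So the condition $\Lg v\ge rv^2$ in Lemma \ref{ito}(ii) becomes $\Lg v\ge rv\varphi(v)$. The function $\varphi$ is continuous and non-decreasing, and $\varphi(x)\le\Eb[\nu\min(1,\nu x)]$. Hence
\[\int_0^\infty\varphi(e^{-\eps z})\,dz\le\frac1\eps\,\Eb[\nu(1+\log^+\nu)]<\infty.\]
In the proof of Proposition \ref{lower}, take $a(t)=\exp\big(-r\int_{t-s}^\infty\varphi(e^{-\eps z})\,dz\big)$. Then $a'/a=r\varphi(e^{-\eps(t-s)})\ge r\varphi(v)$, and $a(s)$ is positive and does not depend on $s$. The rest of the argument is unchanged.
\end{proof}

\end{document}
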